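\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\br}[1]{\langle #1\rangle}

\title{On scalar generating PDEs for the AKP and BKP hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu and Nijhoff derived differential-difference equations of Kadomtsev--Petviashvili type in which lattice parameters act as independent variables, and asked for closed-form generating PDEs containing no lattice shifts. We give such equations in the AKP and BKP classes. Each states that Cayley's hyperdeterminant of the mixed derivatives of a normalised tau function vanishes, with four lattice parameters for AKP and six for BKP. We prove that each of these single scalar equations is equivalent to its whole hierarchy, for formal power series with nonzero constant term.
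\end{abstract}

\maketitle

\section{Introduction}

One lattice equation can carry as much information as an infinite hierarchy of partial differential equations (PDEs). The basic examples belong to the Kadomtsev--Petviashvili hierarchy (KP, here called AKP), with times $x=(x_1,x_2,x_3,\dots)$, and to the BKP hierarchy \cite{DJKM}, with times $x=(x_1,x_3,x_5,\dots)$. Let $[y]$ denote the vector with components $y^j/j$, and introduce Miwa's coordinates \cite{Miw}
\begin{align}\label{Miwa}
x=t+\sum_{i=1}^d n_i[p_i^{-1}]\quad\text{(AKP)},\qquad x=t+2\sum_{i=1}^d n_i[p_i^{-1}]\quad\text{(BKP)}.
\end{align}
As a function of the discrete variables $n_i$, a tau function then satisfies the Hirota--Miwa equation or the Miwa equation. Conversely, these three- and four-term identities, imposed for every base point $t$, imply the respective hierarchies, see \cite{Shi13}.

One may instead freeze the $n_i$ and differentiate with respect to the lattice parameters $p_i$. A closed equation of this kind that encodes a hierarchy is called a generating PDE. Such equations were found for the Korteweg--de Vries class in \cite{NHJ} and for the Boussinesq class in \cite{TN}. On the KP level, Fu and Nijhoff \cite{FN} obtained six nonautonomous equations in the AKP, BKP and CKP classes. All six still contain shifts in the $n_i$, and the construction of closed-form generating PDEs was left as an open problem.

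Subsequent progress concerns the AKP class. Nijhoff identified the Darboux system in Miwa variables as a generating system \cite{Nij23}, and later found a coupled pair of generating PDEs \cite{Nij24}. Xue, Ferapontov and Pavlov \cite{XFP} reduced this pair to Darboux's scalar sixth-order equation and showed that it is Lagrangian. They also found that third- and fourth-order equations accompany it in four or more variables. We know of no earlier scalar PDE in the lattice parameters for the BKP class.

In this paper we establish two generating PDEs. Write $\partial_S=\prod_{i\in S}\partial_{p_i}$, and let $\Det$ denote Cayley's hyperdeterminant of a $2\times\dots\times2$ array. The equations are
\begin{align}\label{gAKP}
\Det\big(\partial_S\hat\tau\big)_{S\subseteq\{1,\dots,4\}}=0,\qquad \hat\tau=\tau(x)\prod_{1\le i<j\le4}(p_i-p_j)^{n_in_j}
\end{align}
in the AKP class, and
\begin{align}\label{gBKP}
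\Det\big(\partial_S\hat\tau\big)_{S\subseteq\{1,\dots,6\}}=0,\qquad \hat\tau=\tau(x)\prod_{1\le i<j\le6}\Big(\frac{p_i-p_j}{p_i+p_j}\Big)^{n_in_j}
\end{align}
in the BKP class, where $x$ is given by \eqref{Miwa} with $d=4$ and $d=6$, respectively. They are polynomial PDEs for $\hat\tau$, of orders $4$ and $6$ and of degrees $24$ and $880$. They contain no shifts, no auxiliary fields and no derivatives in $t$. After cancelling the prefactor and clearing denominators, we read them as identities of formal series in $t$ and the $p_i^{-1}$.

\begin{theorem}\label{T:main}
Fix nonzero complex numbers $n_i$, and let $\tau(x)$ be a formal power series over $\C$ with $\tau(0)\ne0$.
\begin{enumerate}
\item[(a)] $\tau$ is a tau function of the AKP hierarchy if and only if it satisfies \eqref{gAKP}.
\item[(b)] $\tau$ is a tau function of the BKP hierarchy if and only if it satisfies \eqref{gBKP}.
\end{enumerate}
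\end{theorem}

The `only if' part of (a) is a combination of known facts. Derivatives of tau functions along Miwa directions obey determinantal formulae, see e.g.\ \cite{YZ,ABDKS}, whose Pfaffian counterparts for BKP appear in \cite{WY}. Lin and Sturmfels \cite{LS} showed that the principal minors of a $4\times4$ matrix lie in the singular locus of the $2\times2\times2\times2$ hyperdeterminant, by looking at points where a matrix has corank two. We adapt their idea to Pfaffians.

What is new is equation \eqref{gBKP} and the `if' parts of both (a) and (b). The latter do not follow from the criteria in \cite{YZ,ABDKS}, which assume determinantal formulae for every number of points. Indeed, an array with vanishing hyperdeterminant is in general not an array of principal minors.

Section \ref{S:Formal} sets up the notation, and section \ref{S:Deriv} derives \eqref{gAKP} and \eqref{gBKP}. Section \ref{S:Vac} analyses the solution $\tau=1$. This analysis is used in section \ref{S:Conv} to recover the hierarchies from the PDEs. Section \ref{S:Rem} discusses the associated integrable structures.

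\section{Formal structure of the tau functions and the hyperdeterminant}\label{S:Formal}

We put $y_i=p_i^{-1}$ and treat the two classes together, using the following data:
\begin{align*}
\begin{array}{c|ccccccc}
 & d & q_i & \rho_i & g_a & \Omega(a,b) & \nabla_i & \kappa_{ij}\\ \hline
\text{AKP}\rule{0pt}{17pt} & 4 & y_i & 1 & a+1 & \dfrac1{a-b} & \dfrac1{n_i}\partial_{y_i} & \dfrac1{(y_i-y_j)^2}\\
\text{BKP}\rule{0pt}{21pt} & 6 & y_i^2 & 4y_i & 2a+1 & \dfrac{a-b}{a+b} & \dfrac{2y_i}{n_i}\partial_{y_i} & \dfrac{8y_iy_j(y_i^2+y_j^2)}{(y_i^2-y_j^2)^2}
\end{array}
\end{align*}
The times are $x_{g_0},x_{g_1},\dots$, and by \eqref{Miwa} the operator $\nabla_i$ acts on functions of $x$ as
\begin{align}\label{Di}
\cD_i=\rho_i\sum_{a\ge0}q_i^a\,\partial_{x_{g_a}}.
\end{align}
We give $x_j$ and $t_j$ weight $j$, and $y_i$ weight $1$. A tau function is a solution of the bilinear identity
\begin{align*}
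&\Res e^{\sum_j(x_j-x_j')z^j}\tau(x-[z^{-1}])\,\tau(x'+[z^{-1}])\,\rd z=0 &&\text{(AKP)},\\
&\Res e^{\sum_j(x_j-x_j')z^j}\tau(x-2[z^{-1}])\,\tau(x'+2[z^{-1}])\,\frac{\rd z}{z}=\tau(x)\tau(x') &&\text{(BKP)},
\end{align*}
where $\Res$ extracts the coefficient of $\rd z/z$. We need two standard facts about tau functions with $\tau(0)=1$.

The first is the addition formula \cite[Propositions 2 and 8]{Shi13}. Define
\begin{align*}
E(a,b)=\Omega(a,b)\frac{\tau(x+[a]-[b])}{\tau(x)}\quad\text{(AKP)},\qquad E(a,b)=\Omega(a,b)\frac{\tau(x+2[a]+2[b])}{\tau(x)}\quad\text{(BKP)}.
\end{align*}
Then, in the respective classes and for an even number of points $z_a$,
\begin{subequations}\label{Add}
\begin{align}
\det\big(\Omega(a_i,b_j)\big)\,\frac{\tau\big(x+\sum_i([a_i]-[b_i])\big)}{\tau(x)}&=\det\big(E(a_i,b_j)\big),\label{AddA}\\
\prod_{a<b}\Omega(z_a,z_b)\,\frac{\tau\big(x+2\sum_a[z_a]\big)}{\tau(x)}&=\Pf\big(E(z_a,z_b)\big).\label{AddB}
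\end{align}
\end{subequations}

The second is the expansion in affine coordinates, see \cite{HB,Shi16,WY}. For an arbitrary constant matrix $(A_{a,b})_{a,b\ge0}$, skew-symmetric in the BKP class, the series
\begin{align}\label{tauA}
\tau_A=\sum_\mu\det(A_{a_i,b_j})\,s_\mu(x)\quad\text{(AKP)},\qquad \tau_A=\sum_\mu\Pf(A_{\mu_i,\mu_j})\,Q_\mu(x/2)\quad\text{(BKP)}
\end{align}
is a tau function. The first sum runs over partitions with Frobenius coordinates $(a_1,\dots|b_1,\dots)$. The second runs over strict partitions, padded with a zero to even length. The Schur functions $s_\mu$ and the Schur $Q$-functions $Q_\mu$ each form a linearly independent family, homogeneous of weight $|\mu|$.

Let $V_N$ be the span of the $s_{(a|b)}$ with $a+b+1=N$, respectively of the $Q_{(a,b)}(x/2)$ with $a>b\ge0$ and $a+b=N$. Then
\begin{align}\label{dimV}
\dim V_N=N\quad\text{(AKP)},\qquad\dim V_N=\lceil N/2\rceil\quad\text{(BKP)}.
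\end{align}
Varying the corresponding entries of $A$ adds an arbitrary element of $V_N$ to the weight-$N$ part of $\tau_A$, and leaves the lower weights unchanged.

Next we recall the hyperdeterminant \cite[Chapter 14]{GKZ}. Identify an array $(T_S)_{S\subseteq\{1,\dots,d\}}$ with the polynomial
\begin{align*}
f(\lambda)=\sum_ST_S\prod_{i\notin S}\lambda_i,
\end{align*}
regarded as a form of multidegree $(1,\dots,1)$ on $(\mathbb P^1)^d$. A \emph{singular point} of $f$ is a point of $(\mathbb P^1)^d$ at which $f$ and its first derivatives vanish. The hyperdeterminant $\Det f$ is the irreducible homogeneous polynomial in the $T_S$ which vanishes exactly when $f$ has a singular point. This characterisation holds over any algebraically closed field containing $\C$. The hyperdeterminant is a relative invariant of $\mathrm{GL}_2^d$.

Define the \emph{vacuum polynomial} $f_0$ and its dressed version $f_\tau$ by
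\begin{align}\label{f0}
f_0(\lambda)=\sum_{\pi}\prod_{\{i,j\}\in\pi}\kappa_{ij}\prod_{k\text{ unmatched}}\lambda_k,\qquad f_\tau(\lambda)=f_0(\lambda_1+\cD_1,\dots,\lambda_d+\cD_d)\,\tau(x),
\end{align}
where $\pi$ runs over the sets of disjoint pairs in $\{1,\dots,d\}$. Note that $f_\tau$ is linear in $\tau$, and equals $f_0$ for $\tau=1$.

\begin{lemma}\label{L:reform}
For any series $\tau$, equation \eqref{gAKP}, respectively \eqref{gBKP}, is equivalent to $\Det f_\tau=0$, identically in $x$ and $y$. If it holds for $\tau$, then it holds for $\tau_\ve(x)=\tau\big((\ve^jx_j)_j\big)$.
\end{lemma}

\begin{proof}
Write $\hat\tau=\Delta\tau$ and $c_i=\nabla_i\ln\Delta$. For distinct indices we have $\nabla_i\nabla_j\ln\Delta=\kappa_{ij}$ and $\nabla_i\nabla_j\nabla_k\ln\Delta=0$. The coefficients of $\cD_i$ depend on $y_i$ only, so the Leibniz rule gives
\begin{align*}
\sum_S\Big(\prod_{i\in S}\nabla_i\Big)\hat\tau\ \prod_{i\notin S}\lambda_i=\Delta\,f_\tau(\lambda+c).
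\end{align*}
Replacing $\partial_{p_i}$ by $\nabla_i$ and translating $\lambda$ are both actions of $\mathrm{GL}_2^d$. Moreover, \eqref{Miwa} is an invertible weight-preserving substitution $(t,y)\mapsto(x,y)$. This proves the first claim. The second holds because $\kappa_{ij}$ and $\cD_i\cD_j$ are homogeneous of the same weight, so that a rescaling of $x$ is absorbed by rescalings of $y$ and $\lambda$.
\end{proof}

\section{Derivation of \eqref{gAKP} and \eqref{gBKP}}\label{S:Deriv}

Let $B$ be a $d\times d$ matrix in the AKP class, and a skew-symmetric $2d\times2d$ matrix in the BKP class. With $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, put
\begin{align*}
&M(\lambda)=B+\diag(\lambda_1,\dots,\lambda_d), && P_B(\lambda)=\det M(\lambda) &&\text{(AKP)},\\
&M(\lambda)=B+\diag(\lambda_1J,\dots,\lambda_dJ), && P_B(\lambda)=\Pf M(\lambda) &&\text{(BKP)}.
\end{align*}
The coefficient of $\prod_{i\notin S}\lambda_i$ in $P_B$ is the principal minor, respectively the principal block Pfaffian, indexed by $S$. We denote it by $|B_S|$.

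\begin{lemma}\label{L:det}
If $\tau$ is a tau function, then $f_\tau=\tau P_B$, where for $i\ne j$ the entries or blocks of $B$ are
\begin{align*}
&B_{ii}=\cD_i\ln\tau, && B_{ij}=E(y_i,y_j) &&\text{(AKP)},\\
&B_{ii}=(\cD_i\ln\tau)J, && B_{ij}=\begin{pmatrix}E(y_i,y_j)&E(y_i,-y_j)\\E(-y_i,y_j)&E(-y_i,-y_j)\end{pmatrix} &&\text{(BKP)}.
\end{align*}
\end{lemma}

\begin{proof}
In \eqref{AddA} take $a_i=y_i+\eta_i$ and $b_i=y_i$, and multiply by $\prod_i\eta_i$. By Cauchy's formula the prefactor on the left becomes
\begin{align*}
\prod_{i<j}\Big(1+\frac{\eta_i\eta_j}{(a_i-b_j)(b_i-a_j)}\Big).
\end{align*}
On the right, $E(a_i,b_i)=\eta_i^{-1}+\cD_i\ln\tau+O(\eta_i)$.

In \eqref{AddB} take $z_{2i-1}=y_ie^{2\eta_i}$ and $z_{2i}=-y_i$, and multiply by $\prod_i\tanh\eta_i$. We have $\Omega(z_{2i-1},z_{2i})=\coth\eta_i$ and $\Omega(a,-b)=\Omega(-a,b)=1/\Omega(a,b)$. Hence the prefactor on the left becomes
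\begin{align*}
\prod_{i<j}\frac{\Omega(y_ie^{2\eta_i},y_je^{2\eta_j})\,\Omega(y_i,y_j)}{\Omega(y_ie^{2\eta_i},y_j)\,\Omega(y_i,y_je^{2\eta_j})}.
\end{align*}
On the right, $E(z_{2i-1},z_{2i})=\coth\eta_i+\cD_i\ln\tau+O(\eta_i)$.

Modulo $\eta_1^2,\dots,\eta_d^2$, both identities therefore read
\begin{align*}
\frac1\tau\prod_{i<j}(1+\eta_i\eta_j\kappa_{ij})\prod_i(1+\eta_i\cD_i)\,\tau=\sum_S|B_S|\prod_{i\in S}\eta_i .
\end{align*}
The coefficient of $\prod_{i\in S}\eta_i$ on the left is the coefficient of $\prod_{i\notin S}\lambda_i$ in $f_\tau/\tau$.
\end{proof}

At a point $\lambda$, let $K=\ker M(\lambda)$ and $K'=\ker M(\lambda)^{\mathrm T}$. Put $\cK=K\otimes K'$ in the AKP class, and let $\cK=\Lambda^2K\subset K\otimes K$ be the skew tensors in the BKP class. Define linear forms $\omega_i$ on $\cK$ by
\begin{align*}
\omega_i(v\otimes v')=v'^{\mathrm T}(\partial_{\lambda_i}M)\,v .
\end{align*}
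We call $\lambda$ \emph{transversal} if $\omega_1,\dots,\omega_d$ form a basis of $\cK^*$. In that case $\dim K=2$ (AKP) or $\dim K=4$ (BKP). The space $\cK^*$ then consists of $2\times2$ matrices, or of skew-symmetric $4\times4$ matrices. It carries a nondegenerate quadratic form $\mathcal Q$, namely the determinant or the Pfaffian.

\begin{lemma}\label{L:trans}
Let $\lambda^*$ be a finite point. Below, $c$ denotes a nonzero constant.
\begin{enumerate}
\item[(i)] If $\dim\cK=1$, then $\lambda^*$ is a singular point of $P_B$ only if all $\omega_i$ vanish.
\item[(ii)] If $\lambda^*$ is transversal, then $P_B(\lambda^*+h)=c\,\mathcal Q(\sum_ih_i\omega_i)+O(h^3)$. In particular, $\lambda^*$ is a singular point with invertible Hessian.
\item[(iii)] If $\lambda^*$ is transversal, then $P_{B'}$ has a singular point near $\lambda^*$ for every $B'$ near $B$. Likewise, for a formal deformation $B+O(\ve)$ there is a singular point $\lambda^*+O(\ve)$.
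\end{enumerate}
\end{lemma}

\begin{proof}
Choose bases in which $M(\lambda^*)=\diag(M_1,0)$ with $M_1$ invertible. For a small perturbation $Y$, the determinant or Pfaffian of $M(\lambda^*)+Y$ is a unit times that of the Schur complement
\begin{align*}
Y_{22}-Y_{21}(M_1+Y_{11})^{-1}Y_{12}.
\end{align*}
If only $\lambda$ varies, this complement is $\sum_ih_i\omega_i+O(h^2)$, which gives (i) and (ii). At a transversal point the complement has $d$ independent entries, and their Jacobian with respect to $\lambda$ is invertible. The analytic or formal implicit function theorem then gives a nearby $\lambda$ at which the complement vanishes. Since $\mathcal Q$ is quadratic, this point is singular.
\end{proof}

\begin{proposition}\label{P:Det}
$\Det P_B=0$ for every matrix $B$ of the above type.
\end{proposition}

\begin{proof}
The expression $\Det P_B$ is a polynomial in the entries of $B$. By Lemma \ref{L:trans}(iii) it vanishes on an open set, and hence identically, as soon as one complex matrix has a transversal point.

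In the AKP class, take $B$ of rank $2$ with $K=\{(a,a,b,b)\}$ and $K'=\{(a',b',a',b')\}$. At $\lambda=0$ the forms $\omega_i$ are $aa'$, $ab'$, $ba'$ and $bb'$, which form a basis.

In the BKP class, label the six blocks by the pairs $1\le a<b\le4$. Let $K$ be the image of the embedding $\C^4\to(\C^2)^6$, $u\mapsto\big((u_a,u_b)\big)_{a<b}$. Its codimension is even, so it is the kernel of a skew-symmetric matrix $B$. At $\lambda=0$ the forms $\omega_i$ are nonzero multiples of the six forms $\rd u_a\wedge\rd u_b$, which again form a basis.
\end{proof}

Lemmas \ref{L:reform} and \ref{L:det} and Proposition \ref{P:Det} prove the `only if' parts of Theorem \ref{T:main}.

\section{Singular points of the vacuum polynomial}\label{S:Vac}

For the converse we must control every singular point of $f_0$, since the equation $\Det f_\tau=0$ only says that one of them survives the dressing. By Lemma \ref{L:det}, $f_0=P_{B^0}$, where $B^0$ is obtained by taking $E=\Omega$ and zero diagonal entries or blocks. The definitions of $f_0$, $B^0$, $\cK$ and $\omega_i$, this identity, and Lemma \ref{L:trans}(i) remain valid with any number $m$ of parameters in place of $d$.

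\begin{proposition}\label{P:nodes}
Let $y_1,\dots,y_m$ be indeterminates, $m\le d$, and work over any field containing $\C(y)$. If $m<d$, then $f_0$ has no singular point in $(\mathbb P^1)^m$. If $m=d$, then every singular point of $f_0$ is finite and transversal.
\end{proposition}

\begin{proof}
Fix a finite point $\lambda$ with $k=\dim K>0$. We show that the map $(\omega_1,\dots,\omega_m)$ is injective on $\cK$.

\emph{Step 1: kernel vectors as rational functions.} For $v\in K$ and $v'\in K'$ define
\begin{align*}
&\vp(z)=\sum_j\frac{v_j}{z-y_j}, && \chi(z)=\sum_j\frac{v'_j}{z-y_j}, && \delta=\partial_z, && z=y_i+s &&\text{(AKP)},\\
&\vp(z)=\sum_bv_b\,\Omega(z,z_b), && \chi(z)=\sum_bv'_b\,\Omega(-z,z_b), && \delta=z\partial_z, && z=y_ie^s &&\text{(BKP)},
\end{align*}
where $z_{2j-1}=y_j$ and $z_{2j}=-y_j$. Here $s$ is a local coordinate at $y_i$ in which $\delta=\partial_s$. We identify $K$ and $K'$ with the spaces of these functions $\vp$ and $\chi$. The equations $Mv=0$ and $M^{\mathrm T}v'=0$ say that, at each $y_i$,
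\begin{align}\label{local}
\vp=\alpha_i\Big(\frac1s-\mu_i\Big)+\alpha_i's+\alpha_i''s^2+\cdots,\qquad\chi=\beta_i\Big(\frac1s+\mu_i\Big)+\beta_i's+\beta_i''s^2+\cdots.
\end{align}
Here $(\alpha_i,\beta_i,\mu_i)=(v_i,v_i',\lambda_i)$ for AKP, and $(\alpha_i,\beta_i,\mu_i)=(2v_{2i},2v'_{2i-1},\lambda_i/2)$ for BKP. In the BKP class the second expansion also describes the elements of $K$ at $-y_i$.

\emph{Step 2: the Wronskian.} We use the classical count of ramification points. Suppose that a $k$-dimensional space of rational functions has a basis of orders $r_1<\dots<r_k$ at some point. Then its Wronskian with respect to $z$ has order $\sum r_a-\binom k2$ there if the point is finite, and $\sum r_a+\binom k2$ if the point is $\infty$.

Put $\Pi=\prod_i(z-y_i)$ for AKP and $\Pi=\prod_i(z^2-y_i^2)$ for BKP. By \eqref{local}, the orders of $K$ at a root of $\Pi$ belong to $\{-1,1,2,\dots\}$. So the Wronskian of $K$, and that of any subspace, has at most simple poles, located at the roots of $\Pi$. At infinity, $\Wr K$ vanishes to order at least $k^2$ (AKP) or $k(k-1)$ (BKP). Hence
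\begin{align*}
k^2\le m\le4\quad\text{(AKP)},\qquad k(k-1)\le2m\le12\quad\text{(BKP)}.
\end{align*}
In the BKP class $k$ is even. Therefore either $\dim\cK=1$, or $\dim\cK=m=d$. In the second case the above bounds are attained, so that
\begin{align}\label{Wr}
\Wr K=c/\Pi,\qquad\Wr K'=c'/\Pi,\qquad cc'\ne0,
\end{align}
and the orders at each root of $\Pi$ are exactly $(-1,1)$ for AKP and $(-1,1,2,3)$ for BKP.

\emph{Step 3: varying the lattice parameters.} Let $\xi\in\cK$ be annihilated by all $\omega_i$. For quantities linear in $v$ and in $v'$, respectively, let $\br{\cdot,\cdot}$ denote the value of their product on $\xi$. In the BKP class this bracket is skew. The assumption on $\xi$ means that
\begin{align}\label{br0}
\br{\alpha_i,\beta_i}=0\quad\text{for all }i.
\end{align}
The derivation $\partial=\partial_{y_i}$ (AKP) or $\partial=y_i\partial_{y_i}$ (BKP) extends from $\C(y)$ to our field. Applying it to $Mv=0$ gives $v'^{\mathrm T}(\partial M)v=0$. On $\xi$, the terms $(\partial\lambda_j)\omega_j$ drop out, so $v'^{\mathrm T}(\partial B^0)v$ vanishes on $\xi$.

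In the AKP class, $v'^{\mathrm T}(\partial B^0)v=\alpha_i'\beta_i-\alpha_i\beta_i'$. In the BKP class, $\partial B^0$ is supported on the rows and columns of the $i$th block and has zero diagonal blocks. Its value on the skew tensor $\xi$ is therefore
\begin{align*}
2\br{(\partial B^0v)_{2i-1},v'_{2i-1}}+2\br{(\partial B^0v)_{2i},v'_{2i}}.
\end{align*}
As linear forms on $K$, the two components of $\partial B^0v$ appearing here differ from $\alpha_i'$ and $\beta_i'$ by combinations of $\alpha_i$ and $\beta_i$. These combinations contribute nothing, by \eqref{br0} and skew-symmetry. In both classes we obtain
\begin{align}\label{br1}
\br{\alpha_i',\beta_i}=\br{\alpha_i,\beta_i'}\quad\text{for all }i.
\end{align}

\emph{Step 4: three identities.} We claim that
\begin{align}\label{three}
\br{\vp,\chi}=\br{\delta\vp,\chi}=\br{\delta\vp,\delta\chi}=0\quad\text{identically in }z.
\end{align}
These rational functions vanish at infinity, and can have poles only at the roots of $\Pi$. In the BKP class, $z\mapsto-z$ sends $\br{\delta^a\vp,\delta^b\chi}$ to $-\br{\delta^b\vp,\delta^a\chi}$, which transfers regularity from $y_i$ to $-y_i$.

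By \eqref{local} and \eqref{br0}, $\br{\vp,\chi}$ has no poles, so it is zero. In particular $\br{\vp,\delta\chi}=-\br{\delta\vp,\chi}$. The coefficients of $s^0$ and $s^1$ in $\br{\vp,\chi}$, combined with \eqref{br1}, give
\begin{align*}
\br{\alpha_i',\beta_i}=\br{\alpha_i,\beta_i'}=0,\qquad\br{\alpha_i'',\beta_i}+\br{\alpha_i,\beta_i''}=0.
\end{align*}
The polar parts of $\br{\delta\vp,\chi}$ and $\br{\delta\vp,\delta\chi}$ at $y_i$ are, respectively,
\begin{align*}
\frac{\br{\alpha_i',\beta_i}-\br{\alpha_i,\beta_i'}}{s}\qquad\text{and}\qquad-\frac{\br{\alpha_i',\beta_i}+\br{\alpha_i,\beta_i'}}{s^2}-2\,\frac{\br{\alpha_i'',\beta_i}+\br{\alpha_i,\beta_i''}}{s}.
\end{align*}
Both vanish, which proves \eqref{three}.

\emph{Step 5: $\xi=0$.} Choose bases $\vp_r=s^r+\cdots$ of $K$ and $\chi_{r'}=s^{r'}+\cdots$ of $K'$ with distinct orders at $y_1$, and write $\xi=\sum\xi_{r,r'}\,\vp_r\otimes\chi_{r'}$. Suppose that $\xi\ne0$, and let $\nu$ be the least value of $r+r'$ with $\xi_{r,r'}\ne0$. The coefficients of $s^\nu$, $s^{\nu-1}$ and $s^{\nu-2}$ in the three identities \eqref{three} give
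\begin{align*}
\sum_r\xi_{r,\nu-r}=\sum_rr\,\xi_{r,\nu-r}=\sum_rr(\nu-r)\,\xi_{r,\nu-r}=0.
\end{align*}
By Vandermonde's determinant, at least four of the $\xi_{r,\nu-r}$ are nonzero. By Step 2 this forces $k=4$, and the set $\{-1,1,2,3\}$ must be invariant under $r\mapsto\nu-r$. That set has no such symmetry, so $\xi=0$.

\emph{Conclusion.} At a finite singular point we have $k>0$. By Step 5 and Lemma \ref{L:trans}(i), $\dim\cK\ne1$. Step 2 then gives $\dim\cK=m=d$, and Step 5 shows that the point is transversal.

Finally, suppose that a singular point has $\lambda_i=\infty$ exactly for $i$ in a nonempty set $I$. The restriction of $f_0$ to this locus is the coefficient of $\prod_{i\in I}\lambda_i$, that is, the vacuum polynomial of the remaining parameters, or $1$ if none remain. It would have a finite singular point with fewer than $d$ parameters, which we have excluded.
\end{proof}

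From now on $m=d$. The singular points of $f_0$ have invertible Hessians, so their coordinates are algebraic over $\C(y)$. The next result shows that the Hessian at any one of them imposes enough conditions.

\begin{proposition}\label{P:Hess}
Let $H=(H_{ij})$ be the Hessian of $f_0$ at a singular point. Let $\Theta(q,q')=\sum\theta_{ab}q^aq'^b$ be a symmetric homogeneous polynomial with complex coefficients, divisible by $qq'$. If
\begin{align}\label{FE}
\sum_{i,j}H_{ij}\,\rho_i\rho_j\,\Theta(q_i,q_j)=0,
\end{align}
then $\Theta=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: rewriting \eqref{FE} in terms of $K$ and $K'$.} Let $\vp$ and $\chi$ now denote column vectors formed by bases of $K$ and $K'$. Put $g(u)=\sum_ag_au^a$ and
\begin{align*}
&X=z^{-1}, && g(u)=\frac1{(1-u)^2}, && W(X)=z^2\vp(z)\chi(z)^{\mathrm T} &&\text{(AKP)},\\
&X=z^{-2}, && g(u)=\frac{1+u}{(1-u)^2}, && W(X)=z\,\vp(z)\wedge\vp(-z) &&\text{(BKP)}.
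\end{align*}
The function $W$ takes values in $\cK^*$. By \eqref{local}, $W/z^2$ (AKP) or $W/z$ (BKP) has polar part at $y_i$ equal to a fixed multiple of $\omega_i/s^2$. It vanishes at infinity, and in the BKP class it is odd. Partial fractions therefore give $W(X)\propto\sum_i\rho_i\,g(q_iX)\,\omega_i$, where $\propto$ means equality up to a nonzero constant.

Let $F(X,X')=\sum F_{ab}X^aX'^b$ be the polarisation of $\mathcal Q$ evaluated on $W(X)$ and $W(X')$. Explicitly,
\begin{align}\label{F}
\begin{aligned}
F&\propto z^2z'^2\det\big(\vp(z),\vp(z')\big)\det\big(\chi(z),\chi(z')\big)&&\text{(AKP)},\\
F&\propto zz'\det\big(\vp(z),\vp(-z),\vp(z'),\vp(-z')\big)&&\text{(BKP)}.
\end{aligned}
\end{align}
By Lemma \ref{L:trans}(ii),
\begin{align}\label{FH}
F(X,X')\propto\sum_{i,j}H_{ij}\,\rho_i\rho_j\,g(q_iX)\,g(q_jX').
\end{align}
Hence \eqref{FE} is equivalent to
\begin{align}\label{FE2}
\sum_{a,b}\frac{\theta_{ab}F_{ab}}{g_ag_b}=0.
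\end{align}
By \eqref{F}, $F$ is symmetric and $F(X,X)=0$. By \eqref{Wr}, the orders at infinity are $(1,2)$ for AKP and $(0,1,2,3)$ for BKP. Substituting them into \eqref{F} gives
\begin{align}\label{Flead}
F\propto(X-X')^2+\text{terms of higher degree}.
\end{align}

\emph{Step 2: specialisation.} Multiplication by $\Pi$ turns $K$ and $K'$ into spaces of polynomials of degree at most $3$ (AKP) or $12$ (BKP). So $(y,K,K')$ is a point of the product of affine $d$-space with Grassmannians. Let $Z$ be its Zariski closure over $\C$. The projection of $Z$ to $\C^d$ is dense, because the $y_i$ are indeterminates, and closed, because Grassmannians are complete.

Consequently, $Z$ contains a complex point above $(y_1,y_2,0,\dots,0)$, for any complex $y_1,y_2$ such that $q_1,q_2$ are distinct and nonzero. We pass to this point and keep the same notation. The following conditions are algebraic, so they persist:
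\begin{itemize}
\item relation \eqref{FE2}, with $F$ given by \eqref{F};
\item relation \eqref{Wr}, where $cc'\ne0$ by linear independence, and hence also \eqref{Flead};
\item in the BKP class, the Wronskian of any three elements of $K$ is a polynomial divided by $\Pi$;
\item for $\psi\in K$ and $\psi'\in K'$, the form $\psi\psi'\,\rd z$ (AKP) or $\psi\psi'\,\rd z/z$ (BKP) has no residue at the nonzero roots of $\Pi$.
\end{itemize}
The last condition comes from \eqref{local}, and it persists because those roots stay simple and nonzero. In the BKP class, $K'$ still consists of the functions $\psi(-z)$ with $\psi\in K$.

\emph{Step 3: the pole at $z=0$.} We show that, at the special point, the entries of $W$ lie in
\begin{align*}
U=\operatorname{span}\{1,\ X,\ G_1,\ G_2\},\qquad G_i=g(q_iX).
\end{align*}

In the AKP class, $\Pi=z^2(z-y_1)(z-y_2)$. By \eqref{Wr}, the orders of $K$ at $0$ are $(-1,0)$ or $(-2,1)$, and the same holds for $K'$. By the residue theorem, no product $\psi\psi'$ has a residue at $0$. So $K$ and $K'$ cannot both have orders $(-2,1)$. The products thus have poles of order at most $3$ at $0$, and the entries of $W$ lie in $U$.

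In the BKP class, $\Pi=z^8(z^2-q_1)(z^2-q_2)$. By \eqref{Wr}, the orders $r_1<\dots<r_4$ of $K$ at $0$ have sum $-2$. Consider the Wronskian of the three basis elements of highest order. It has order $r_2+r_3+r_4-3$ at $0$, order at least $6$ at infinity, and at most four simple poles elsewhere. Hence $r_2+r_3+r_4\le1$, that is, $r_1\ge-3$.

Suppose that $(r_1,r_2)=(-3,-2)$. Then $r_3+r_4=3$, so $r_4\ge2$. Let $\psi_4\in K$ have order $r_4$. For every $\psi\in K$, the residue theorem gives
\begin{align*}
\Res_{z=0}\ \psi(z)\psi_4(-z)\frac{\rd z}z=\psi(\infty)\psi_4(\infty).
\end{align*}
Taking $\psi=\psi_4$ shows that $\psi_4(\infty)=0$. Since $\psi_4$ has at most four poles, it follows that $r_4\in\{2,3\}$. But then $K$ contains an element $\psi$ of order $-r_4$, for which the left-hand side is nonzero. This is a contradiction.

Therefore $r_1+r_2\ge-4$. The entries of $\vp(z)\wedge\vp(-z)$ are odd, so their poles at $0$ have order at most $3$. Again the entries of $W$ lie in $U$.

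\emph{Step 4: determination of $F$.} By Step 3, $F$ lies in the symmetric square of $U$. Writing $\odot$ for the symmetrised product in $X$ and $X'$, we see first that $F(X,X)=0$ excludes the terms $G_i\odot G_i$, which would give poles of order four. So
\begin{align*}
F=\gamma\,G_1\odot G_2-\ell_1\odot G_1-\ell_2\odot G_2-R,
\end{align*}
where $\ell_1,\ell_2\in\operatorname{span}\{1,X\}$ and $R$ lies in the symmetric square of $\operatorname{span}\{1,X\}$.

Each $G_i$ has a double pole at $1/q_i$ and is $O(1/X)$ at infinity. Thus $F(X,X)=0$ forces $\ell_1$ to be the first-order Taylor polynomial of $\gamma G_2$ at $1/q_1$, and $\ell_2$ that of $\gamma G_1$ at $1/q_2$. It also forces $R$ to be constant. If $\gamma=0$ then $F=0$, contrary to \eqref{Flead}. So $\gamma\ne0$.

We now insert $F$ into \eqref{FE2}. We have $\theta_{a0}=0$, and homogeneity gives $\sum_a\theta_{a1}q^a=\theta q^e$ for some $\theta\in\C$ and $e\ge0$. The result is
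\begin{align}\label{Theta}
g_1\Theta(q_1,q_2)=\theta\,\big[q_2\,q_1^e\,g'(q_2/q_1)+q_1\,q_2^e\,g'(q_1/q_2)\big],
\end{align}
for all distinct nonzero $q_1,q_2$. At $(q_1,q_2)=(1,u)$ the square bracket equals
\begin{align*}
\frac{2u\,(1-u^{e+2})}{(1-u)^3}\quad\text{(AKP)},\qquad\frac{u\,\big(3+u-u^{e+1}(3u+1)\big)}{(1-u)^3}\quad\text{(BKP)}.
\end{align*}
The numerators vanish at $u=1$, with derivatives $-2(e+2)$ and $-(4e+6)$. So the bracket has a double pole there. Since $\Theta$ is a polynomial, $\theta=0$, and then \eqref{Theta} gives $\Theta=0$.
\end{proof}

\section{Derivation of the hierarchies from \eqref{gAKP} and \eqref{gBKP}}\label{S:Conv}

For a series $\tau$ with $\tau(0)=1$, the polynomial $f_{\tau_\ve}$ has coefficients in $\C(y)[x][[\ve]]$ and equals $f_0$ at $\ve=0$. We work over the field of Puiseux series in $\ve$ with coefficients in the algebraic closure of $\C(x,y)$. This field is algebraically closed. Let $\lambda^*$ be a singular point of $f_0$. We say that $\tau$ \emph{preserves} $\lambda^*$ if $f_{\tau_\ve}$ has a singular point $\lambda^*+o(1)$, where $o(1)$ means positive order in $\ve$.

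By Proposition \ref{P:nodes} and Lemmas \ref{L:det} and \ref{L:trans}(iii), a tau function preserves every singular point of $f_0$.

On the other hand, any solution of \eqref{gAKP} or \eqref{gBKP} preserves at least one. Indeed, $\Det f_{\tau_\ve}=0$ by Lemma \ref{L:reform}, so $f_{\tau_\ve}$ has a singular point in $(\mathbb P^1)^d$. Scale each pair of its homogeneous coordinates to have least order $0$, and put $\ve=0$. This gives a singular point of $f_0$, which is finite by Proposition \ref{P:nodes}.

\begin{lemma}\label{L:pert}
Suppose that $\tau$ and $\tilde\tau$ both preserve $\lambda^*$ and agree in all weights below $N$. Then the weight-$N$ part $\sigma$ of $\tau-\tilde\tau$ satisfies
\begin{align}\label{lin}
f_0(\lambda_1^*+\cD_1,\dots,\lambda_d^*+\cD_d)\,\sigma=0.
\end{align}
\end{lemma}

\begin{proof}
Put $f=f_{\tau_\ve}$ and $\tilde f=f_{\tilde\tau_\ve}$, and let $\lambda$ and $\tilde\lambda$ be their singular points near $\lambda^*$. By linearity, $f=\tilde f+\ve^Nf_\sigma+O(\ve^{N+1})$. The vanishing of the two gradients gives
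\begin{align*}
(H+o(1))(\lambda-\tilde\lambda)=O(\ve^N).
\end{align*}
As $H$ is invertible, $\lambda-\tilde\lambda=O(\ve^N)$, and therefore $\tilde f(\lambda)=O(\ve^{2N})$. It follows that $0=f(\lambda)=\ve^N\big(f_\sigma(\lambda^*)+o(1)\big)$. Thus $f_\sigma(\lambda^*)=0$, which is \eqref{lin}.
\end{proof}

\begin{lemma}\label{L:lin}
For every singular point $\lambda^*$ of $f_0$ and every $N\ge1$, the complex polynomials of weight $N$ which satisfy \eqref{lin} form exactly the space $V_N$.
\end{lemma}

\begin{proof}
Let $\sigma$ be one of the polynomials spanning $V_N$. Then $1+\sigma$ is a tau function by \eqref{tauA}. Lemma \ref{L:pert}, applied to $1+\sigma$ and $1$, shows that $\sigma$ satisfies \eqref{lin}.

For the reverse inclusion, we show that every nonzero solution $\sigma$ contains one of the monomials $x_1^{N-j}x_j$. There are $N$ of these in the AKP class and $\lceil N/2\rceil$ in the BKP class. By \eqref{dimV}, the solution space then has dimension at most $\dim V_N$, as required.

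Let $\bar\sigma$ be the part of $\sigma$ of highest ordinary degree in $x$. Since $\lambda^*$ is singular, the operator in \eqref{lin} is $\frac12\sum H_{ij}\cD_i\cD_j$ plus terms of order at least three. Its coefficients do not depend on $x$. Comparing degrees gives
\begin{align}\label{top}
\sum_{i,j}H_{ij}\cD_i\cD_j\,\bar\sigma=0.
\end{align}
Choose a monomial of $\bar\sigma$ with the largest power of $x_1$. If it is not of the form $x_1^{N-j}x_j$, then it equals $\mathfrak m\,x_{g_k}x_{g_l}$ for some monomial $\mathfrak m$ and some $k,l\ge1$.

Let $\theta_{ab}$ be the coefficient of $\mathfrak m$ in $\partial_{x_{g_a}}\partial_{x_{g_b}}\bar\sigma$. The polynomial $\Theta=\sum\theta_{ab}q^aq'^b$ is symmetric and homogeneous, and $\theta_{kl}\ne0$. Also $\theta_{0b}=0$, because $\mathfrak m\,x_1x_{g_b}$ contains a larger power of $x_1$ than the chosen monomial. By \eqref{Di}, the coefficient of $\mathfrak m$ in \eqref{top} is exactly \eqref{FE}. This contradicts Proposition \ref{P:Hess}.
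\end{proof}

\begin{proof}[Proof of the `if' parts of Theorem \ref{T:main}]
Let $\tau$ satisfy \eqref{gAKP} or \eqref{gBKP}. By homogeneity we may assume $\tau(0)=1$. Fix a singular point $\lambda^*$ preserved by $\tau$. We construct, weight by weight, a matrix $A$ such that $\tau=\tau_A$.

Suppose that $\tau$ and $\tau_A$ agree in weights below $N$; for $N=1$ this holds with $A=0$. The tau function $\tau_A$ also preserves $\lambda^*$. By Lemmas \ref{L:pert} and \ref{L:lin}, the weight-$N$ part of $\tau-\tau_A$ lies in $V_N$. We remove it by adjusting the entries of $A$ belonging to $V_N$, which does not affect the lower weights. Each entry of $A$ is adjusted only once. In the limit $\tau=\tau_A$, so $\tau$ is a tau function.
\end{proof}

\section{Remarks on solitons, consistency and the linear problem}\label{S:Rem}

The soliton tau functions are finite sums of exponentials, and their series in the $p_i^{-1}$ converge for large $p_i$. By analytic continuation they solve \eqref{gAKP} and \eqref{gBKP} as ordinary functions of the lattice parameters. Under \eqref{Miwa} the exponentials become constant multiples of
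\begin{align*}
\prod_i\Big(\frac{p_i+k'}{p_i-k}\Big)^{n_i}\quad\text{(AKP)},\qquad\prod_i\Big(\frac{p_i+k}{p_i-k}\,\frac{p_i+k'}{p_i-k'}\Big)^{n_i}\quad\text{(BKP)}.
\end{align*}
These are the plane wave factors of \cite{FN}, after the change of convention $(p_i,n_i)\mapsto(-p_i,-n_i)$ in the AKP class.

One may also define $\hat\tau$ with more than $d$ lattice parameters and select any $d$ of them. The remaining parameters shift $t$ and multiply $\hat\tau$ by functions of one variable each, and such factors act through $\mathrm{GL}_2^d$. So every tau function solves all these copies of the PDE simultaneously. The number $d$ cannot be lowered within this family of equations: by Proposition \ref{P:nodes}, even $\tau=1$ violates the hyperdeterminant equation in fewer parameters.

The lowest equations of the hierarchies are visible in the Hessian. By \eqref{Di}, \eqref{FH} and \eqref{Flead}, the operator $\sum H_{ij}\cD_i\cD_j$ begins with a multiple of
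\begin{align*}
4\partial_{x_1}\partial_{x_3}-3\partial_{x_2}^2\quad\text{(AKP)},\qquad9\partial_{x_1}\partial_{x_5}-5\partial_{x_3}^2\quad\text{(BKP)}.
\end{align*}
These are the second-order parts of the linearised KP and BKP equations.

The matrix $B$ also supplies a linear problem. In the AKP class it is that of the Darboux system \cite{Nij23}. In the BKP class, apply \eqref{AddB} to the four points $a$, $b$, $y_ke^{2\eta}$, $-y_k$. The terms of order $\eta^0$ give
\begin{align*}
\Big(\cD_k+2y_k\partial_{y_k}\ln\big[\Omega(a,y_k)\Omega(b,y_k)\big]\Big)E(a,b)=E(a,y_k)E(-y_k,b)-E(a,-y_k)E(y_k,b).
\end{align*}
Put $\gamma_i=\prod_{k\ne i}\Omega(y_i,y_k)^{n_k}$, $\Gamma_i=\diag(\gamma_i,\gamma_i^{-1})$ and $\Phi_{ij}=\Gamma_iB_{ij}\Gamma_j$. Since $\Gamma_kJ\Gamma_k=J$, we obtain, for distinct $i,j,k$,
\begin{align}\label{Darboux}
\nabla_k\Phi_{ij}=\Phi_{ik}J\Phi_{kj},\qquad\Phi_{ji}=-\Phi_{ij}^{\mathrm T}.
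\end{align}
Lemma \ref{L:det} links these fields to the tau function by $\nabla_i\nabla_j\ln\hat\tau=-\det\Phi_{ij}$.

System \eqref{Darboux} is a reduction of the well-known matrix Darboux system, and it closes on any three lattice parameters. Its differential equations are the compatibility conditions of $\nabla_k\Psi_i=\Phi_{ik}J\Psi_k$ for $k\ne i$. It is multi-dimensionally consistent at the level of equations, since it yields
\begin{align*}
\nabla_l\nabla_k\Phi_{ij}=\Phi_{il}J\Phi_{lk}J\Phi_{kj}+\Phi_{ik}J\Phi_{kl}J\Phi_{lj},
\end{align*}
which is symmetric in $k$ and $l$.

\section{Conclusions}

Equations \eqref{gAKP} and \eqref{gBKP} are closed-form scalar PDEs in the lattice parameters alone, and each is equivalent to its full hierarchy. This answers the question of Fu and Nijhoff in the BKP class. In the AKP class it adds a polynomial fourth-order equation, with a proof of equivalence, to the generating equations of \cite{Nij23,Nij24,XFP}.

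Two limitations should be noted. First, the equivalence uses the PDE for all base points $t$, as does the corresponding theorem for the lattice equations. We do not claim that every solution at one fixed $t$ comes from a tau function, nor that the hyperdeterminant equation is integrable in isolation. Its discrete analogue of format $2\times2\times2\times2$ is known to fail the consistency test \cite{TW}. Second, the argument does not cover the CKP class, for which we have no counterpart of Lemma \ref{L:det} with a multi-affine determinant or Pfaffian. A scalar generating PDE for CKP in the lattice parameters alone remains open.

\end{document}
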